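# Job Ladders without Rank Preservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamic Burdett–Mortensen model with aggregate shocks, without assuming that more productive firms start out larger. An equilibrium exists from every initial distribution of firm sizes, even with idiosyncratic shocks and firm closure. If productivity differences are permanent and have a bounded density, and agents are patient enough, every equilibrium without closure eventually ranks firms by productivity. Absent aggregate shocks, it converges to the Burdett–Mortensen steady state. Some restriction is needed: for every discount factor, there is an economy in which less productive firms stay larger and pay more forever. With patient agents and match surpluses bounded away from zero, such outcomes require exceptional initial conditions.

## 1 Introduction

Business-cycle versions of the wage-posting model usually study *rank-preserving* equilibria, in which a more productive firm makes a better offer at every date. Workers then always move toward higher productivity. This property rests on an assumption about history, namely that more productive firms are initially larger. A firm that must treat its workers equally bids more when it has more workers to lose, so a large unproductive firm may outbid a small productive one. By doing so it also stays large.

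This feedback raises two questions. Does an equilibrium exist when size and productivity are not aligned, as happens after any firm-level shock? And does competition repair a misordered job ladder, or can the initial disorder last forever?

We answer the first question affirmatively for all discount factors and search parameters, allowing for aggregate shocks, idiosyncratic shocks and closure (Proposition 1). For the second, we consider permanent productivity differences and equilibria in which firms stay open. Under an explicit patience condition, every such equilibrium eventually ranks firms by productivity, whatever the initial sizes (Proposition 2). Its continuations approach rank-preserving equilibria, and without aggregate shocks the steady state is globally stable (Proposition 3).

The argument compares two firms and lets them exchange offers at selected dates. If the more productive firm never catches up, its productivity advantage is at most a constant times the discount rate times the rank gap between the two. Rank gaps of the wrong sign, in turn, can only be generated by other pairs that never catch up. For patient agents, these two bounds together force the disorder to vanish.

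The ladder does not always repair itself. For every discount factor, we construct an economy whose ladder is permanently upside down (Proposition 4). We then show that, above a patience threshold that does not depend on the shape of the productivity distribution, such failures disappear once any continuous noise is added to initial sizes (Proposition 5).

**Literature review.** The closest work is Moscarini and Postel-Vinay (2013), who extend Burdett and Mortensen (1998) to aggregate shocks. They give sufficient conditions for the existence and uniqueness of a rank-preserving equilibrium when productivity is permanent and more productive firms are initially larger. We use their model and their formulation of the firm's problem in terms of joint surplus. To our knowledge, neither existence nor long-run sorting has been established in this model without their initial condition.

Coles and Mortensen (2016) and Audoly (2023) accommodate firm-level shocks by choosing hiring technologies under which offers do not depend on size. This removes the feedback studied here. Buhai (2025) treats a stationary mean field game of individual matches. Manning (2025) finds a rank-inverting equilibrium when firms commit for only one period, whereas our inverted ladder arises under full commitment.

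Our equilibrium concept follows Mas-Colell (1984). His existence theorem, like that of Bergin and Bernhardt (1992), requires continuous payoffs, and payoffs here jump at ties. We remove ties by extending the overbidding argument of Burdett and Mortensen. Exchanging two plans for their maximum and minimum is the lattice method of Topkis (1978); we compute the resulting gain exactly. The role of patience parallels turnpike theory (Scheinkman, 1976), although our proofs use no planning problem.

Section 2 sets up the model. Section 3 proves existence and the exchange inequality. Section 4 studies long-run sorting, Section 5 studies its failure, and Section 6 concludes.

## 2 Model

### 2.1 Workers and firms

Time is discrete. There are unit masses of workers and firms, all risk neutral with discount factor $\beta\in(0,1)$. The aggregate state $\omega_t$ is a finite Markov chain with $\omega_0$ given. We consider only histories of positive probability.

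**Production.** Firm $i$ has a permanent productivity $p_i$, with an atomless distribution function $\Gamma$ on a compact interval. Its output per worker, net of unemployment income $b_t=b(\omega_t)$, is
$$y_{it}=a(\omega_t,\iota_{it})\,p_i-b_t,\qquad a>0.$$
The idiosyncratic state $\iota_{it}$ is a finite Markov chain with a common initial value. Its transitions may depend on the aggregate state, and its cross-sectional frequencies equal its probabilities. Initial sizes $L_{i0}$ are positive and bounded, and initial unemployment $u_0=1-\int L_{i0}\,di$ is positive. The joint distribution of $(p_i,L_{i0})$ is otherwise arbitrary.

**Search.** At each date $t\ge1$, an unemployed worker meets a random firm with probability $\lambda_t\in(0,1)$. An employed worker loses her job with probability $\delta_t\in(0,1)$. With probability $\kappa_t\in(0,1-\delta_t]$ she keeps it and meets a random firm. These probabilities are functions of $\omega_t$. Upper and lower bars on $a,\delta,\lambda,\kappa$ denote maxima and minima over states.

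### 2.2 Contracts

A firm commits to a *plan*. After each aggregate and own history, the plan specifies an offer $W_t$, the value of a job in excess of the value of unemployment. All of the firm's workers receive the same offer, and wages are unrestricted.

Offers lie in $\{-1\}\cup[0,M]$, where $M=\max|y|/\underline\delta$. The offer $-1$ stands for closure: the firm's workers take any acceptable outside offer and otherwise become unemployed. A closed firm may reopen. We show below that no firm would gain from exceeding $M$. Unemployed workers accept any $W\ge0$, and employed workers move only for a strictly better offer.

Let $F_t$ be the distribution of offers, and let $N_t$ be the same distribution with firm $i$ weighted by $L_{i,t-1}$. For $W\ge0$, the retention rate, the number of hires, and the expected value that a worker obtains by quitting are
$$\rho_t(W)=1-\delta_t-\kappa_tF_t((W,M]),\quad H_t(W)=\lambda_tu_{t-1}+\kappa_tN_t([-1,W)),\quad K_t(W)=\kappa_t\int_{(W,M]}v\,dF_t(v).$$
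At $W=-1$ we have $\rho_t=H_t=0$, and the formula for $K_t$ is unchanged. Size follows
$$L_t=\rho_t(W_t)L_{t-1}+H_t(W_t).\tag{1}$$
Unemployment $u_t=1-\int L_{it}\,di$ satisfies $u_t\ge\min\{\delta_t,1-\lambda_t\}$ for $t\ge1$.

Write $r_t=\beta E_t[\lambda_{t+1}\int v^+dF_{t+1}(v)]$ for the option value of unemployed search. The wage $w_t$ that delivers the promised values solves
$$W_t=w_t-b_t-r_t+\beta E_t\big[\rho_{t+1}(W_{t+1})W_{t+1}+K_{t+1}(W_{t+1})\big].$$
Substituting for wages and using (1), discounted profit equals $\Pi-W_0L_0$, where
$$\Pi=E\sum_{t\ge0}\beta^t(y_t-r_t)L_t+E\sum_{t\ge1}\beta^t\big[K_t(W_t)L_{t-1}-W_tH_t(W_t)\big].\tag{2}$$
The initial promise $W_0$ is a pure transfer, so firms choose $(W_t)_{t\ge1}$ to maximize $\Pi$.

## 3 Equilibrium Analysis

An *equilibrium* is a distribution over productivities, initial sizes and plans with two properties. It has the given marginal on $(p,L_0)$, and almost every firm's plan maximizes (2) against the processes $(F_t,N_t,u_t)$ that the distribution generates. Plans carry the product topology, which is compact and metrizable because there are countably many histories.

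### 3.1 Firms' problem

Under a fixed plan, the continuation payoff is affine in current size. Its slope $\mu_t$ is the joint surplus of a match, and is the bounded solution of
$$\mu_t=y_t-r_t+\beta E_t\big[\rho_{t+1}(W_{t+1})\mu_{t+1}+K_{t+1}(W_{t+1})\big].\tag{3}$$
Define
$$\phi_t(W;L,\mu)=L\big[\rho_t(W)\mu+K_t(W)\big]+(\mu-W)H_t(W).$$
Suppose that after date $t$ the firm switches to a plan $\tilde W$, with sizes $\tilde L$. Making the switch one date at a time, in chronological order, shows that its payoff changes by
$$E_t\sum_{s>t}\beta^s\big[\phi_s(\tilde W_s;\tilde L_{s-1},\mu_s)-\phi_s(W_s;\tilde L_{s-1},\mu_s)\big].\tag{4}$$
This expression uses the new sizes and the old surpluses. We will also use the following identity, valid for $0\le v<W$:
$$\phi(W)-\phi(v)=\kappa L\int_{(v,W]}(\mu-\xi)\,dF(\xi)+(\mu-W)\big[H(W)-H(v)\big]-(W-v)H(v).\tag{5}$$

**Lemma 3.1.** *Every plan has $\mu_t\le M$. Under an optimal plan, $W_t$ maximizes $\phi_t(\cdot\,;L_{t-1},\mu_t)$, and $\mu_t\ge W_t$ whenever the firm is open. If*
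$$\eta_0:=\min y-M\max_\omega\big(\lambda(\omega)-\kappa(\omega)\big)^+>0,\tag{6}$$
*then optimal plans have $\mu_t\ge\eta_0$ and never close.*

*Proof.* See Appendix A.1.

### 3.2 Existence

Payoffs are discontinuous at ties. Consider therefore a modified economy in which a worker holding $W$ accepts $v$ with probability $\alpha_n(v-W)$, where
$$\mathbf 1\{\xi\ge1/n\}\le\alpha_n(\xi)\le\mathbf 1\{\xi>0\}.$$
The functions $\rho,H,K$ are modified accordingly. The upper bound is the original acceptance rule.

**Lemma 3.2.** *Let $\pi_n$ be equilibria under rules $\alpha_n$, with common $\Gamma$ and $\omega_0$, uniformly bounded initial sizes, and $u_0$ bounded away from zero. If $\pi_n\to\pi$ weakly, then $\pi$ is an equilibrium under the original rule, and its measures $N_t$ have no atoms in $[0,M]$.*

*Proof.* See Appendix A.2.

Taking a constant sequence shows that the last conclusion holds in every equilibrium. In particular, an offer above $M$ would attract no additional workers.

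**Proposition 1.** *An equilibrium exists for all parameters and initial distributions described in Section 2.*

*Proof.* Take $\alpha_n$ continuous. The distributions with the given marginal form a nonempty, convex, weakly compact set. By induction on (1) and discounting, $\Pi$ is jointly continuous in the distribution, the firm's type and its plan.

Map each distribution to those distributions that have the given marginal and are concentrated on best replies to it. This correspondence has nonempty convex values, by measurable selection, and a closed graph. Such a self-correspondence of a compact convex subset of a locally convex Hausdorff space has a fixed point (Glicksberg, 1952). Call it $\pi_n$, and apply Lemma 3.2 to a convergent subsequence. ∎

### 3.3 Exchanging offers

From now on there are no idiosyncratic shocks. We call an equilibrium *active* if almost no firm ever closes. Under (6), every equilibrium is active. In an active equilibrium sizes are positive, so $F_t$ is atomless and the *rank* $q_{it}=F_t([0,W_{it}])$ is uniform on $[0,1]$.

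Take two optimizing firms, 1 and 2, and a date $t$. For $s>t$, let $W_s^-\le W_s^+$ be their offers in increasing order. Let $\rho_s^\pm$ and $H_s^\pm$ be the corresponding retention rates and hires, and let $\mu_s^+$ be the surplus of the higher bidder. Let $\tilde L_{1s}$ be the size firm 1 would have if it always offered $W^+$ after date $t$. Define
$$\chi_s=\mathbf 1\{W_{2s}>W_{1s}\},\qquad P_{ks}=\prod_{k<n<s}\rho_n^-,\qquad G_k=E_k\sum_{s\ge k}\beta^{s-k}P_{k,s+1}(y_{1s}-y_{2s}),$$
$$A_s=\tilde L_{1,s-1}(\rho_s^+-\rho_s^-)+H_s^+-H_s^-,\qquad B_s=\kappa_s\int_{W_s^-}^{W_s^+}(\mu_s^+-v)\,dF_s(v).$$
Both $A_s$ and $B_s$ are nonnegative, the latter by Lemma 3.1.

**Lemma 3.3.** *In an active equilibrium,*
$$E_t\sum_{s>t}\beta^s\chi_s\big[G_sA_s+(L_{1t}-L_{2t})P_{ts}B_s\big]+E_t\sum_{t<k<s}\beta^s\,\mathbf 1\{\chi_k\ne\chi_s\}P_{ks}A_kB_s\le0.\tag{7}$$

*Proof.* After date $t$, let firm 1 offer $W^+$ and firm 2 offer $W^-$. Neither firm gains. Put $\nu_s=\mu_{1s}-\mu_{2s}$, and let $z_s=\tilde L_{1s}-\tilde L_{2s}$ be the difference between the new sizes. By (4), the two payoff changes sum to
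$$E_t\sum_{s>t}\beta^s\chi_s(\nu_sA_s+z_{s-1}B_s)\le0.$$
Equations (1) and (3) give
$$z_s=\rho_s^-z_{s-1}+A_s,\qquad \nu_s=y_{1s}-y_{2s}+\beta E_s\big[\rho_{s+1}^-\nu_{s+1}+(1-2\chi_{s+1})B_{s+1}\big].$$
Solving these recursions yields
$$z_{s-1}=P_{ts}z_t+\sum_{t<k<s}P_{ks}A_k,\qquad \nu_k=G_k+E_k\sum_{s>k}\beta^{s-k}P_{ks}(1-2\chi_s)B_s.$$
After substitution, the coefficient of $\beta^sP_{ks}A_kB_s$ is $\chi_k+\chi_s-2\chi_k\chi_s=\mathbf 1\{\chi_k\neq\chi_s\}$. All sums converge absolutely. ∎

## 4 Long-Run Implications

We say that an active equilibrium *sorts* if, almost surely and for almost every pair of firms, the more productive firm makes the higher offer at all sufficiently late dates. By dominated convergence, $q_{it}\to\Gamma(p_i)$ for almost every firm in that case.

### 4.1 Catching up

Set
$$h=\underline\lambda\min\{\underline\delta,1-\bar\lambda\},\qquad \bar L=1/\underline\delta,\qquad c=\underline a\,h/M.$$
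For $t\ge2$, an open firm's hires lie between $h$ and $\max\{\bar\lambda,\bar\kappa\}<1$. Hence there is a date $t_0\ge2$ from which all sizes lie in $[h,\bar L]$ under any plan without closure. For $s>t_0$,
$$2h\kappa_s|q_{1s}-q_{2s}|\le A_s\le2\bar L\kappa_s|q_{1s}-q_{2s}|,\qquad B_s\le M\kappa_s|q_{1s}-q_{2s}|.\tag{8}$$

Fix two firms with $\Delta=p_i-p_j>0$, and write
$$x_t=L_{jt}-L_{it},\qquad Q_t=(q_{jt}-q_{it})^+,\qquad R_t=(q_{it}-q_{jt})^+.$$
Thus $x_t$ and $Q_t$ measure the less productive firm's lead in size and in rank. By (1), for $s>t_0$,
$$x_s\le\rho_s^-x_{s-1}+2\bar L\kappa_sQ_s-2h\kappa_sR_s.\tag{9}$$
Apply (7) with firm $i$ as firm 1, and drop the double sum. Since $G_s\ge\underline a\Delta$, (8) gives, for $t\ge t_0$,
$$2c\Delta\,E_t\sum_{k\ge1}\beta^k\kappa_{t+k}Q_{t+k}\le x_t^+\,E_t\sum_{k\ge1}\beta^k(1-\underline\delta)^{k-1}\kappa_{t+k}Q_{t+k}.\tag{10}$$
If $x_t\le c\Delta$ at some date $t\geq t_0$, then (10) forces $Q_s=0$ after every continuation history. By (9), $x_s<c\Delta$ for all $s>t$ as well. The more productive firm therefore wins for good as soon as it comes close enough in size.

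Call the pair *trapped*, along a given aggregate path, if $x_t>c\Delta$ for all $t\ge t_0$. To prove that an equilibrium sorts, it suffices to show that trapped pairs have measure zero.

Write $\langle f\rangle=T^{-1}\sum_{t=t_0}^{t_0+T-1}f_t$, and let $o(1)$ refer to $T\to\infty$. For bounded adapted processes $f,Y$ and fixed $k$, the strong law for bounded martingale differences gives $\langle f_t(E_tY_{t+k}-Y_{t+k})\rangle\to0$ almost surely. Conditional expectations can therefore be dropped from time averages of discounted sums. Averaging (10) and multiplying by $(1-\beta)/\beta$ gives
$$2c\Delta\langle\kappa Q\rangle\le(1-\beta)\sum_{k\ge1}(1-\underline\delta)^{k-1}\langle x_t^+\kappa_{t+k}Q_{t+k}\rangle+o(1).\tag{11}$$
By Fubini's theorem, this holds almost surely for almost every pair.

For a trapped pair, (9) implies
$$c\Delta\underline\delta\le2\bar L\langle\kappa Q\rangle+o(1),\qquad \limsup_t x_t\le\frac{2\bar L\bar\kappa}{\underline\delta}\limsup_tQ_t.\tag{12}$$
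The first inequality allows us to divide (11) by $\langle\kappa Q\rangle$, which gives $2c\Delta\le(1-\beta)\underline\delta^{-1}\limsup_t x_t$. The second then yields the following result.

**Lemma 4.1.** *Let $\Theta=\bar\kappa M/(\underline a\,h\,\underline\delta^3)$. Almost surely, almost every trapped pair satisfies*
$$p_i-p_j\le(1-\beta)\,\Theta\,\limsup_t\,(q_{jt}-q_{it})^+.$$

### 4.2 Sorting and convergence

The constant $\Theta$ depends neither on $\beta$ nor on initial sizes. This leads to our main result on the long run.

**Proposition 2.** *Consider any active equilibrium, from any initial distribution.*

*(i) Almost surely, in almost every pair whose productivity gap exceeds $(1-\beta)\Theta$, the more productive firm makes the higher offer at all sufficiently late dates.*

*(ii) If $\Gamma$ has a density bounded by $g$ and $(1-\beta)\Theta g<1$, the equilibrium sorts.*

*Proof.* Part (i) follows from Lemma 4.1, since ranks lie in $[0,1]$.

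For (ii), fix a path on which the lemma holds, and let $\theta=(1-\beta)\Theta g<1$. Suppose that trapped pairs have positive measure, and let $D>0$ be the essential supremum of $\Gamma(p_i)-\Gamma(p_j)$ over them. Almost every pair whose productivity quantiles differ by more than $D$ is eventually correctly ranked. Hence, for almost every firm,
$$\limsup_t|q_{it}-\Gamma(p_i)|\le D.$$
For almost every trapped pair, with $d=\Gamma(p_i)-\Gamma(p_j)$, it follows that $\limsup_t Q_t\le2D-d$. Lemma 4.1 gives $d\le g\Delta\le\theta(2D-d)$. Taking the essential supremum yields $D\le\frac{2\theta}{1+\theta}D<D$, a contradiction. ∎

Intuitively, overtaking a larger rival has a temporary cost and a permanent benefit. A patient firm declines to overtake only if its productivity advantage is small relative to the distance it must climb. That distance is itself limited by the disorder remaining on the ladder.

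Sorting also determines the long-run behavior of sizes and offers. The *continuation equilibrium* at date $t$ consists of $\omega_t$ and the distribution of productivities, current sizes and remaining plans.

**Proposition 3.** *Suppose that an active equilibrium sorts. Almost surely, every weak limit point of its continuation equilibria is rank-preserving, and is the only active equilibrium for its initial condition. Without aggregate shocks, the continuation equilibria converge to the stationary rank-preserving equilibrium, that is, to the Burdett–Mortensen steady state.*

*Proof.* See Appendix A.3.

## 5 Persistent Misallocation

Proposition 2 requires more patience when productivities are more concentrated. We now show that this dependence is unavoidable, and that it is due entirely to special initial conditions.

**An inverted ladder.** No discount factor guarantees sorting in every economy.

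**Proposition 4.** *Suppose that there are no shocks and $\lambda=\kappa$. Fix $\beta,\delta,\kappa$, and let net output $y$ be uniform on $[1-\varepsilon,1]$. For all sufficiently small $\varepsilon>0$, there is a stationary active equilibrium in which offers and sizes are strictly decreasing in productivity.*

*Proof.* See Appendix A.4.

In this equilibrium, every job-to-job move lowers output. Firms are fully optimizing, but the cost of changing size outweighs the discounted gain.

**Exceptional initial conditions.** Call an initial distribution *exceptional* if there is a set of firms of positive measure within which
$$(p_i-p_j)(L_{i0}-L_{j0})<0\quad\text{for almost every pair.}$$
The support of such a group contains no two points that are strictly ordered in both coordinates. It therefore contains at most one size for all but countably many productivities. Consequently, an initial distribution is not exceptional if size is atomless conditional on productivity, and in particular if $(p,L_0)$ has a density.

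**Proposition 5.** *For every $\eta>0$ there is $\bar\beta<1$, depending only on $\eta$, $M$ and the functions $a,\delta,\lambda,\kappa$, with the following property. If $\beta\ge\bar\beta$ and the initial distribution is not exceptional, every active equilibrium in which $\mu_{it}\ge\eta$ at all histories sorts.*

*Proof.* See Appendix A.5.

Under (6), the surplus condition holds in every equilibrium with $\eta=\eta_0$. The economies of Proposition 4 with $\varepsilon\le1/2$ all have $M=1/\delta$ and $\eta_0\ge1/2$, so a single $\bar\beta$ serves for all of them. The restriction on initial conditions in Proposition 5 therefore cannot be dropped.

## 6 Concluding Remarks

The dynamic wage-posting model has an equilibrium whether or not size and productivity are aligned. For patient agents, the alignment that earlier work assumes at the outset emerges over time. This justifies the use of rank-preserving equilibria as a description of the long run, while the inverted ladder shows that the justification has limits.

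Our equilibria may depend on the history of shocks, and we do not claim that they are Markov or unique from unranked initial conditions. The long-run results require permanent productivity differences and no closure, and their constants are conservative. Whether Proposition 5 holds for every discount factor remains open.

## Appendix A: Omitted Proofs and Derivations

### A.1 Proof of Lemma 3.1

We have $r_t\ge0$, $y_t\le\underline\delta M$ and $\rho M+K\le(1-\underline\delta)M$. Thus (3) gives $\mu_t-M\le\beta E_t[\rho_{t+1}(\mu_{t+1}-M)]$, and iteration yields $\mu_t\le M$. Applying (4) to a deviation at a single history shows that an optimal $W_t$ maximizes $\phi_t$. Both arguments also work under the rules $\alpha_n$.

If $W>0$ and $\mu<W$, then (5) is negative at $v=\mu^+$, so $W$ is not optimal. Moreover,
$$\phi(0)-\phi(-1)=\mu\,[\rho(0)L+H(0)],\tag{13}$$
so $W=0$ is not optimal when $\mu<0$. Hence open firms have $\mu\ge W$.

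For an open firm, $\rho(W)\ge\kappa F([0,W])$, and so $\rho\mu+K\ge\kappa\int v^+dF$. For a closed firm this holds with equality. Substituting into (3) gives $\mu_t\ge\eta_0$. If $\eta_0>0$, (13) rules out closure. ∎

### A.2 Proof of Lemma 3.2

**Step 1. Taking limits.** Record each firm's type and, at every history, its offer, size, surplus and attained values of $\rho,H,K$. These vectors lie in a compact metrizable space. Passing to a subsequence and using Skorokhod's representation theorem, we may assume that they converge for almost every firm. Define $F,N,u$ from the limiting offers and sizes, and define the functions $\rho,H,K,\phi$ from these by the original rule.

Fix an aggregate history. We treat a firm together with its own history as a single firm, weighted by the probability of that history. Consider a firm with limiting offer $w\ge0$, previous size $L$ and surplus $\mu$. Comparisons with firms whose limiting offer differs from $w$ converge to the original rule. Its limiting hires, retention rate and quit value are therefore
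$$H(w)+\kappa\zeta,\qquad\rho(w)-\kappa\tau,\qquad K(w)+\kappa\tau w,$$
where
$$\zeta=\lim_n\int_{W_j=w}\alpha_n(W^n-W_j^n)L_j\,dj\in[0,N(\{w\})],\qquad\tau\in[0,F(\{w\})].$$
Its attained value of $\phi$ converges to
$$\phi^*=\phi(w)+\kappa(\mu-w)(\zeta-L\tau).$$
Optimality gives $\phi^*\ge\phi(v)$ for $v=-1$ and for every $v\in[0,M]$ that is not an atom of $F$.

**Step 2. No atoms.** We show that the firms offering $w$ have zero total weight $\int L\,di$. There are four cases.

*Case 1: $\mu>w$.* Then $w<M$, and $\phi^*\ge\phi(w+)=\phi(w)+\kappa(\mu-w)N(\{w\})$. Hence $\zeta=N(\{w\})$. If $I$ is the set of these firms, it follows that
$$\iint_{I\times I}\alpha_n(W_i^n-W_j^n)L_iL_j\,di\,dj\to\Big(\int_IL_i\,di\Big)^2.$$
Since $\alpha_n(\xi)+\alpha_n(-\xi)\le1$, the left side is at most half the right side. Thus $I$ has zero weight.

*Case 2: $\mu\le w$ and $w>0$.* Here $\phi^*\le\phi(w)+\kappa(w-\mu)LF(\{w\})=\phi(w-)$. By (5),
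$$\phi(w-)-\phi(w-\epsilon)\le\epsilon\big[\kappa LF((w-\epsilon,w))-\lambda u\big]<0$$
for all small $\epsilon>0$, contradicting optimality.

*Case 3: $\mu<0=w$.* Let $L'\ge\lambda u>0$ be the limiting size after search. Then $\phi^*=\phi(-1)+\mu L'<\phi(-1)$, again a contradiction.

*Case 4: $\mu=w=0$.* Let $S_n(p,\ell)$ be the best continuation payoff at this history for productivity $p$ and post-search size $\ell$. The payoff of each plan is affine in each argument, with uniformly bounded coefficients and cross derivative at least $\underline a$. Along a subsequence, $S_n$ therefore converges locally uniformly to a function $S$ that is convex in each argument.

Taking a further subsequential limit of the payoffs of the firm's own continuation plans gives a function $\Lambda\le S$ that is affine in each argument. At the firm's productivity $p$, it satisfies
$$\Lambda(p,L')=S(p,L'),\qquad\partial_\ell\Lambda(p,\cdot)=\mu=0,\qquad\partial_p\partial_\ell\Lambda\ge\underline a.$$
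In the limit, closure gives the same current term $KL-WH$, so optimality implies $S(p,0)\le S(p,L')$. By convexity, $S(p,\cdot)$ equals the constant $\Lambda(p,\cdot)$ on $[0,L']$.

Thus $p$ is a zero of $f=S(\cdot,\lambda u)-S(\cdot,0)$. Outside a countable set, $p$ is interior and both terms of $f$ are differentiable at $p$. Since $\Lambda$ touches both terms from below, $f'(p)\ge\underline a\lambda u>0$, so this zero is isolated. Case 4 can therefore occur for only countably many $p$. These have measure zero because $\Gamma$ is atomless.

**Step 3. Optimality.** Step 2 gives $\zeta=0$. It also gives $L\tau=0$ for almost every firm, since the countably many atoms of $F$ in $[0,M]$ carry no workers. Limiting sizes therefore obey (1), and attained payoffs converge to (2).

Consider a deviation whose offer at each history is $-1$, $M$ or a non-atom of $F$. Its payoff also converges to (2), so it is not profitable in the limit. Every plan is a pointwise limit from above of such deviations, and $\rho,H,K$ are right-continuous because $N$ has no atoms in $[0,M]$. Hence no deviation is profitable. ∎

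### A.3 Proof of Proposition 3

By Lemma 3.2, every limit point is an active equilibrium. Sorting and (9) give $x_t^+\to0$ for almost every pair. In the limit, initial size is therefore nondecreasing in productivity, and the bounds of Section 4.1 hold from date zero. By (10), every active equilibrium with this initial condition has $q_{it}=\Gamma(p_i)$ at all dates. This determines all sizes.

It remains to determine offers. The resulting uniqueness is the counterpart, for history-dependent plans, of that in Moscarini and Postel-Vinay (2013). Optimality and (5) give
$$h(W-v)\le2\bar L\int_v^W(\mu-\xi)\,dF(\xi)\qquad(0\le v<W).\tag{14}$$
Now write all variables as functions of rank. By (14), $W_t(q)$ is Lipschitz and $W_t(0)=0$. Since $H_t'(q)=\kappa_tL_{t-1}(q)$, the first-order condition is $H_tW_t'=2(\mu_t-W_t)H_t'$ almost everywhere. Hence
$$W_t(q)=H_t(q)^{-2}\int_0^q\mu_t\,d(H_t^2).$$
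This integrates $\mu_t$ against a known positive measure of mass less than one.

Put $U_t=E_t\sum_{s\ge t}\beta^{s-t}r_s$ and $V_t=\mu_t+U_t$. Then
$$U_t=\beta E_t\Big[U_{t+1}+\lambda_{t+1}\int_0^1W_{t+1}\Big],$$
$$V_t(q)=y_t(q)+\beta E_t\Big[U_{t+1}+\rho_{t+1}(q)\mu_{t+1}(q)+\kappa_{t+1}\int_q^1W_{t+1}\Big].$$
After substituting for $W$ and setting $\mu=V-U$, each bracket is a convex combination of $U_{t+1}$ and the values of $V_{t+1}$. The system is therefore a contraction in the supremum norm, and offers are unique.

Without aggregate shocks, $u_t\to u=\delta/(\delta+\lambda)$. Employment $n_t(q)$ at firms with $\Gamma(p)\le q$ satisfies
$$n_t(q)=[1-\delta-\kappa(1-q)]\,n_{t-1}(q)+\lambda u_{t-1}q+o(1),$$
because the mass of misordered pairs vanishes as $t\to\infty$. Thus $n_t(q)\to\lambda uq/[\delta+\kappa(1-q)]$. All limit points share this initial distribution, so they coincide. Rank-preserving dynamics leave the distribution unchanged, so by uniqueness the limit is stationary. ∎

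### A.4 Proof of Proposition 4

**Step 1. Construction.** Place the firm with $y(q)=1-\varepsilon q$ at rank $q$, and write all variables as functions of rank. Let $D(q)=\delta+\kappa(1-q)$ and $\rho=1-D$. Stationary unemployment, hires and sizes are
$$u=\frac{\delta}{\delta+\kappa},\qquad H=\frac{\kappa\delta}{D},\qquad\ell=\frac{\kappa\delta}{D^2},$$
so that $H(0)=\lambda u$, $H'=\kappa\ell$ and $H=D\ell$. Let $(\mu,W)$ solve the linear system
$$\mu'=\frac{\beta\kappa J-\varepsilon}{1-\beta\rho},\qquad W'=\frac{2\kappa J}{D},\qquad J=\mu-W,$$
with $W(0)=0$ and $\mu(0)=1/(1-\beta\rho(0))$.

At $\varepsilon=0$, $J$ solves a homogeneous linear equation and is positive. For small $\varepsilon$, therefore, $J$, $\mu'$ and $W'$ are bounded away from zero. Integration gives
$$(1-\beta\rho)\mu=y-\beta\kappa\int_0^qW=y-r+\beta K,\tag{15}$$
where $K(q)=\kappa\int_q^1W$. In particular, $0\le W<\mu\le1/\delta=M$.

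We must show that each firm prefers to keep its rank. Payoffs are continuous in this environment, so an optimal plan exists. It never closes, by Lemma 3.1, and it never offers more than $W(1)$. It therefore suffices to compare sequences of ranks.

**Step 2. Moving has a quadratic cost.** Choose $S$ with $S'(\ell(q))=\mu(q)$. For a firm of size $\ell(s)$ that selects rank $k$, put
$$L'=\rho(k)\ell(s)+D(k)\ell(k),\qquad\Psi(s,k)=S(L')+K(k)\ell(s)-W(k)H(k).$$
Then
$$\partial_k\Psi=\kappa[\ell(s)+\ell(k)][S'(L')-W(k)]-2\kappa\ell(k)J(k).$$
The size $L'$ lies between $\ell(s)$ and $\ell(k)$, and $S'$ is increasing. Hence $\partial_k\Psi\le\kappa J(k)[\ell(s)-\ell(k)]$ for $k\ge s$, with the reverse inequality for $k\le s$. Setting $\gamma=\frac\kappa2\min J\cdot\min\ell'$, we obtain
$$\Psi(s,k)\le\Psi(s,s)-\gamma(k-s)^2.$$

**Step 3. The cost exceeds the gain.** For the firm placed at rank $q$, define
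$$\Lambda(s)=[y(q)-r]\,\ell(s)+\beta\Psi(s,s)-S(\ell(s)).$$
Since $\partial_k\Psi(s,s)=0$, (15) gives $\Lambda'(s)=\varepsilon\ell'(s)(s-q)$.

Let the firm choose ranks $k_t$, with sizes $\ell(s_t)$ and $s_0=q$. Put $f_t=s_t-q$. Telescoping (2) and using $|s_{t+1}-s_t|\le|k_{t+1}-s_t|$, we find
$$\Pi\le S(\ell(q))+\sum_{t\ge0}\beta^t\Big[\Lambda(q)+\tfrac\varepsilon2(\max\ell')f_t^2-\beta\gamma(f_{t+1}-f_t)^2\Big],$$
with equality for the constant plan.

Write $\|f\|^2=\sum_t\beta^tf_t^2$. Because $f_0=0$,
$$\|f\|=\sqrt\beta\,\|f_{\cdot+1}\|\le\sqrt\beta\,\big(\|f\|+\|f_{\cdot+1}-f\|\big).$$
Thus $(1-\sqrt\beta)^2\|f\|^2\le\beta\|f_{\cdot+1}-f\|^2$. The constant plan is optimal whenever $\varepsilon\max\ell'\le2\gamma(1-\sqrt\beta)^2$, which holds for small $\varepsilon$. ∎

### A.5 Proof of Proposition 5

Constants $C$ may change from line to line and depend only on $\eta,M,a,\delta,\lambda,\kappa$. Statements hold almost surely and for almost every firm or pair.

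**Step 1. Margins are bounded below.** Take $t>t_0$. Inequality (14) applies and can be written as
$$\mu-v\le\mu-W+\frac{2\bar L}{h}\int_v^W(\mu-\xi)\,dF(\xi).$$
Since $F$ is atomless, Gronwall's inequality gives $\mu-W\ge\eta e^{-2\bar L/h}$. Hence $B_s\ge C^{-1}|q_{1s}-q_{2s}|$ in Lemma 3.3.

**Step 2. Two bounds for trapped pairs.** Apply (7) with the less productive firm $j$ as firm 1, at a date $t\geq t_0$ with $x_t>0$. In the double sum, keep only the terms with $\chi_k=0$ and $\chi_s=1$. The coefficient of $\beta^s\chi_sB_s$ is then
$$x_tP_{ts}+\sum_{t<k<s}(1-\chi_k)P_{ks}A_k\ \ge\ x_{s-1}^+.$$
The inequality holds because $\tilde L_j\ge L_j$, which implies $x_k\le\rho_k^-x_{k-1}+(1-\chi_k)A_k$. Using $G_s\ge-\bar a\Delta/\underline\delta$, (8) and Step 1, we obtain
$$E_t\sum_{s>t}\beta^{s-t}R_sx_{s-1}^+\le C\Delta\,E_t\sum_{s>t}\beta^{s-t}R_s.$$
For a trapped pair, this holds at every $t\ge t_0$, and (9) gives $2h\kappa_sR_s\le x_{s-1}$. Averaging over $t$ and cancelling $\beta/(1-\beta)$ yields
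$$\langle R^2\rangle\le C\Delta\langle R\rangle+o(1).\tag{16}$$

Next, (9) and Minkowski's inequality give $\langle x^2\rangle\le C\langle Q^2\rangle+o(1)$. Apply the Cauchy–Schwarz inequality to the right side of (11), and the first part of (12) to its left side. The result is
$$\Delta^2\le C(1-\beta)\langle Q^2\rangle+o(1).\tag{17}$$

**Step 3. A limiting order.** Let $Z_{it}=L_{it}+cp_i$. By Section 4.1, the sign of $Z_{it}-Z_{jt}$ is eventually constant and nonzero. Hence the mass of firms $j$ with $Z_{jt}<Z_{it}$ converges to a limit $\sigma_i$. The mass of tied pairs vanishes, so $\sigma$ is uniform on $[0,1]$.

If $\sigma_i<\sigma_j$, there are two possibilities. Either $p_i>p_j$ and the pair is trapped, or $p_i<p_j$ and eventually $q_{it}\le q_{jt}$.

Put $d_{it}=|q_{it}-\sigma_i|$ and $e_i=\langle d_i^3\rangle^{1/3}$, which depends on $T$. For a trapped pair, (17) implies
$$p_i-p_j\le C\sqrt{1-\beta}\,(\sigma_j-\sigma_i+e_i+e_j)+o(1).\tag{18}$$
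Write $R_{ijt}=(q_{it}-q_{jt})^+$. By (16) and (18),
$$\langle R_{ij}^2\rangle\le C\sqrt{1-\beta}\,\big\langle R_{ij}\,(\sigma_j-\sigma_i+e_i+e_j)\big\rangle+o(1).\tag{19}$$
This also holds for the other pairs with $\sigma_i<\sigma_j$, since for them $R_{ijt}$ is eventually zero.

**Step 4. Offers follow the limiting order.** We compare inversions with displacements, in the spirit of Diaconis and Graham (1977). Fix a date.

If $q_i>\sigma_i$, a mass of at least $d_i$ of firms $j$ have $\sigma_j>\sigma_i$ and $q_j<q_i$. Since ranks are uniform, the integral of $R_{ij}^2$ over these firms is at least $d_i^3/3$. The case $q_i<\sigma_i$ is symmetric, and each pair is counted at most twice. Therefore
$$\iint_{\sigma_i<\sigma_j}R_{ij}^2\,di\,dj\ge\frac16\int d_i^3\,di.$$

For an upper bound, let $m_i=\max\{d_i,e_i\}$ and $m=\max\{m_i,m_j\}$. If $\sigma_i<\sigma_j$ and $R_{ij}>0$, then
$$R_{ij}+\sigma_j-\sigma_i\le d_i+d_j\le2m.$$
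Charge the pair to the firm $k$ with the larger $m_k$. That firm is charged for a mass of at most $4m_k$ of partners, each contributing at most $8m_k^2$. Thus
$$\iint_{\sigma_i<\sigma_j}R_{ij}(\sigma_j-\sigma_i+e_i+e_j)\,di\,dj\le32\int(d_i^3+e_i^3)\,di.$$

Now integrate (19) over pairs. The error terms can be taken uniformly bounded, so dominated convergence gives
$$\frac16\int e_i^3\,di\le64C\sqrt{1-\beta}\int e_i^3\,di+o(1).$$
Choose $\bar\beta$ such that $384C\sqrt{1-\bar\beta}<1$. For $\beta\ge\bar\beta$ we obtain $\int e_i^3\,di\to0$.

**Step 5. The limiting order is the productivity order.** Along a subsequence of horizons $T$, $e_i\to0$ for almost every firm. By (18), $p_i-p_j\le C(\sigma_j-\sigma_i)$ for almost every pair with $\sigma_i<\sigma_j$. Since $\sigma$ is atomless, $p_i=\psi(\sigma_i)$ for a function $\psi$ such that $\psi(s)+Cs$ is nondecreasing.

Suppose that $\psi'<0$ on a set of positive measure. Then, for some $n$, there is a set of positive measure at whose points all difference quotients over distances below $1/n$ are at most $-1/n$. Intersecting with a short interval gives a set $\Sigma$ of positive measure on which $\psi$ is strictly decreasing. By Step 3, almost every pair of firms with $\sigma_i,\sigma_j\in\Sigma$ is trapped.

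A trapped pair with $p_i>p_j$ must have $L_{i0}<L_{j0}$. Otherwise (7) at date zero, with firm $i$ as firm 1, gives $\chi_sA_s=0$ for all $s$. Since sizes are positive, $Q_s=0$ and hence $x_s\le0$ at all dates, so the pair is not trapped. The firms with $\sigma_i\in\Sigma$ would therefore make the initial distribution exceptional, contrary to assumption.

Hence $\psi'\ge0$ almost everywhere. The increments of the monotone function $\psi(s)+Cs$ are at least the integrals of its derivative, so $\psi$ is nondecreasing. A trapped pair has $p_i>p_j$ and $\sigma_i\le\sigma_j$, so trapped pairs have measure zero and the equilibrium sorts. ∎
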